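\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\pmin}{{p_{\min}}}
\newcommand{\pmax}{{p_{\max}}}
\newcommand{\fmin}{{f_{\min}}}
\newcommand{\fmax}{{f_{\max}}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\err}{err}

\begin{document}

\title{Complexity-Approximation Trade-offs in Exchange Mechanisms:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the trade-off, due to Milionis, Moallemi, and Roughgarden, between the complexity of an exchange and its expressiveness. Their theorem says that $\Theta(1/\eps^p)$ basis functions are necessary and sufficient to approximate all bounded demand curves to relative error $\eps$ in a weighted $\ell_p$ distance.

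The substance of the theorem is its lower bound, originally proved with a lemma on basis functions, the pigeonhole principle, and five cases. We derive it from one linear dependence and one application of H\"older's inequality, with no cases. The proof covers every weight function and every $p\ge1$. It also gives a better constant, which is asymptotically sharp for $p=1$.
\end{abstract}

\section{Introduction}

An exchange that runs on a blockchain must keep its state small, and this limits the positions it can offer to liquidity providers (LPs). A constant function market maker offers a single position, up to scale. A limit order book (LOB) offers one for each tick. Milionis, Moallemi, and Roughgarden~\cite{MMR} compare such designs by viewing a position as a non-increasing demand curve and an exchange as a cone of these curves. Their main result is that the best cone with $k$ generators approximates all bounded demand curves with worst-case $\ell_p$ error of order $k^{-1/p}$.

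The upper bound is a direct rounding argument. For the lower bound, they find a short price interval on which no allowable curve makes more than half of its overall drop, and they place a step there. Their drops are differences of point values, which the $\ell_p$ distance does not control directly. A case analysis is then used to locate the error.

We measure drops between \emph{averages} over adjacent intervals. The half-drop condition then becomes a linear inequality that is continuous in the $\ell_p$ distance, and the amount by which the step violates it bounds the error at once. The contributions are as follows:
\begin{enumerate}
\item We give a \textbf{case-free proof} of the lower bound that needs no lemma and never examines individual basis functions (see Section~\ref{subsec:prooflower}).
\item The same proof gives a \textbf{stronger statement}. It assumes only a bound on the dimension of the cone, and for $p=1$ it shows that LOBs are optimal up to a factor $1+2/k$ (see Section~\ref{subsec:bounds}).
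\end{enumerate}
For completeness we also prove the two upper bounds of~\cite{MMR}, for LOBs and for Uniswap v3. Those constructions are theirs.

\subsection{Literature Review}

The closest work is~\cite[Section 6.2]{MMR}, which contains the only earlier proof of this lower bound for exchanges that we know. We keep three of its ideas: intervals of equal weight, a single step as the hard curve, and a location that carries at most half of the drop. We replace its lemma and pigeonhole argument by a linear dependence, and its five cases by one inequality.

In approximation theory, the error studied here is closely related to the relative, or constrained, widths introduced by Konovalov~\cite{Kon84}. DeVore, Petrova, Siegel, and Wojtaszczyk~\cite{DPSW} give a recent general treatment. Orders of widths under a monotonicity constraint were studied by Konovalov and Leviatan~\cite{KL} and by Konovalov~\cite{Kon04}. We have not been able to compare with the proofs in those two papers, and we claim no priority for the order $k^{-1/p}$ under a dimension bound.

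Unconstrained widths do not imply the theorem for all $p$. For $2<p<\infty$, linear spaces of dimension $k$ approximate functions of variation at most $1$ at the faster rate $k^{-1/2}\log k$; see Malykhin~\cite{Mal} and the references there. A proof must therefore use the monotonicity of the approximating curves.

Our tools are classical. Discretizing by local averages and bounding a distance by a linear functional are standard in the theory of widths~\cite{Pinkus}. Selecting the largest coefficient of a linear dependence is the usual proof that a strictly diagonally dominant matrix is invertible~\cite{Taussky}.

\section{Model}

We use the model of~\cite{MMR}. Fix a price range $J=[\pmin,\pmax]\subset(0,\infty)$. We write $s$ for a price and reserve $p$ for the exponent of the distance. A \textbf{demand curve} is a non-increasing function $g\colon J\to[0,\infty)$, which records an LP's holdings of the risky asset at each price. Every such function is bounded and measurable.

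An \textbf{exchange mechanism} is a class $\calG$ of demand curves. Its aggregate positions form $\cone(\calG)$, the set of finite non-negative combinations of members of $\calG$. Its \textbf{exchange complexity} is the smallest number of functions that generate this cone. In particular, a mechanism of complexity at most $k$ spans a linear space of dimension at most $k$. For curves given on all of $(0,\infty)$, restriction to $J$ increases neither quantity.

\section{Complexity -- Approximation Trade-offs}

\subsection{Notions of Approximation}

Fix $1\le p<\infty$ and a weight function $w\ge0$ on $J$ with integral $1$. Write $d\mu=w(s)\,ds$. The function $t\mapsto\mu([\pmin,t])$ is continuous, so $J$ can be partitioned into any given number of intervals of equal weight.

Let $\calF$ be the class of demand curves with values in $[\fmin,\fmax]$, where $0\le\fmin\le\fmax$, and put $\Delta=\fmax-\fmin$. The distance between curves and the \textbf{approximation error} of a mechanism are
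\[
d(f,g)=\left(\int_J|f-g|^p\,d\mu\right)^{1/p},
\qquad
\err(\calG)=\sup_{f\in\calF}\ \inf_{g\in\cone(\calG)}d(f,g)\,.
\]

\subsection{Upper and Lower Bounds}
\label{subsec:bounds}

\begin{theorem}[Upper bound]
\label{thm:upper}
For each integer $k\ge1$, some LOB $\calG$ of exchange complexity at most $k$ satisfies
\[
\err(\calG)\le\frac{\Delta}{2k^{1/p}}\,.
\]
\end{theorem}

\begin{theorem}[Lower bound]
\label{thm:lower}
Let $k\ge1$ be an integer. If $\calG$ has exchange complexity at most $k$, or more generally spans a space of dimension at most $k$, then
\[
\err(\calG)\ \ge\ \frac{\Delta}{6}\left(\frac{3}{k+2}\right)^{1/p}\ \ge\ \frac{\Delta}{6k^{1/p}}\,.
\]
\end{theorem}

These statements contain Theorems 1 and 2 of~\cite{MMR}. Given $\eps>0$, the choice $k=\lceil1/\eps^p\rceil$ in Theorem~\ref{thm:upper} gives error at most $\eps\Delta/2$. Conversely, if $k\le C/\eps^p$ for any constant $C$, then Theorem~\ref{thm:lower} gives error at least $\eps\Delta/(6C^{1/p})$.

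The two bounds are always within a factor of $3$. For $p=1$ they place the optimal error between $\Delta/(2k+4)$ and $\Delta/(2k)$. For comparison, the lower bound that results from the proof in~\cite{MMR} is $\Delta/(8(k+3)^{1/p})$.

The proofs are in Sections~\ref{subsec:proofupper} and~\ref{subsec:prooflower}.

\section{Uniswap v3}

The case study in~\cite{MMR} is the following version of Uniswap v3. Take ticks $t_i=\pmin(1+\delta)^i$ for $0\le i\le n$, with $\delta$ chosen so that $t_n=\pmax$. The mechanism is generated by the constant function $1$ and curves $r_1,\dots,r_n$. The curve $r_i$ equals $1$ to the left of $t_{i-1}$, equals $0$ to the right of $t_i$, and in between is
\[
r_i(s)=\frac{s^{-1/2}-t_i^{-1/2}}{t_{i-1}^{-1/2}-t_i^{-1/2}}\,.
\]

\begin{theorem}
\label{thm:v3}
If each interval $[t_{i-1},t_i]$ has weight at most $C/n$, then this mechanism satisfies $\err(\calG)\le\Delta\,(C/n)^{1/p}$.
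\end{theorem}

Taking $n=\lceil1/\eps^p\rceil$ gives error $O(\eps\Delta)$, which is Theorem 3 of~\cite{MMR}. The proof is in Section~\ref{subsec:proofv3}.

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:upper}}
\label{subsec:proofupper}

Choose ticks $\pmin=t_0<\dots<t_k=\pmax$ that cut $J$ into intervals of weight $1/k$. The $k$ limit orders $\one_{[t_0,t_i]}$, $1\le i\le k$, generate all demand curves that are constant on each of $[t_0,t_1],(t_1,t_2],\dots,(t_{k-1},t_k]$.

Given $f\in\calF$, let $g$ be the curve of this kind with value $(f(t_{i-1})+f(t_i))/2$ on the $i$th interval. On that interval $|f-g|\le a_i/2$, where $a_i=f(t_{i-1})-f(t_i)\ge0$. Since $\sum_i a_i\le\Delta$ and $p\ge1$,
\[
d(f,g)^p\le\frac1k\sum_{i=1}^k\left(\frac{a_i}{2}\right)^p\le\frac1k\left(\frac{\Delta}{2}\right)^p.
\tag*{$\square$}
\]

\subsection{Proof of Theorem~\ref{thm:lower}}
\label{subsec:prooflower}

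Partition $J$ into intervals $I_0,\dots,I_{k+1}$ of equal weight, numbered from left to right. Let $A_i(h)$ be the $\mu$-average of a function $h$ over $I_i$, and define the drops $D_i=A_{i-1}-A_i$ for $1\le i\le k+1$.

The drops are $k+1$ linear forms, and the span of $\calG$ has dimension at most $k$. Hence a non-trivial relation $\sum_i c_iD_i=0$ holds on this span. Divide by a coefficient of largest absolute value, so that $c_j=1$ for some $j$ and $|c_i|\le1$ for all $i$. Every $g\in\cone(\calG)$ is non-increasing, so its drops are non-negative, and therefore
\[
L(g):=D_j(g)-\sum_{i\ne j}D_i(g)\ \le\ \sum_i c_iD_i(g)=0\,.
\]
Let $f\in\calF$ equal $\fmax$ on $I_0\cup\dots\cup I_{j-1}$ and $\fmin$ elsewhere. Then $D_j(f)=\Delta$ and all other drops of $f$ vanish, so $L(f)=\Delta$.

The drops telescope, giving $L=2D_j-(A_0-A_{k+1})$. That is,
\[
L(h)=(k+2)\int_J\varphi h\,d\mu\,,
\qquad
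\varphi=\bigl(2\cdot\one_{I_{j-1}}+\one_{I_{k+1}}\bigr)-\bigl(2\cdot\one_{I_j}+\one_{I_0}\bigr)\,.
\]
Each bracket takes values in $[0,2]$ and has integral $3/(k+2)$. Thus $|\varphi|\le2$ and $\int|\varphi|\,d\mu\le6/(k+2)$. For the exponent $q$ conjugate to $p$, it follows that $\|\varphi\|_{L^q(\mu)}\le2^{1/p}\,(6/(k+2))^{1-1/p}$. By H\"older's inequality, every $g\in\cone(\calG)$ satisfies
\[
\Delta\ \le\ L(f-g)\ \le\ (k+2)\,\|\varphi\|_{L^q(\mu)}\,d(f,g)\ \le\ 6\left(\frac{k+2}{3}\right)^{1/p}d(f,g)\,.
\]
This is the first inequality of the theorem. The second holds because $k+2\le3k$. \hfill$\square$

\begin{remark}
It is remarked in~\cite{MMR} that LOBs are optimal up to a factor of $2$. The argument above confirms this for each fixed $p$ and all large $k$. For $k\ge5$, give the two end intervals weight $\theta=k^{-1/2}$ and the others weight $\eta=(1-2\theta)/k\le\theta$. The derivation of $\Delta\le L(f-g)$ did not use equality of the weights. Applying H\"older's inequality separately to $2D_j$, $A_0$, and $A_{k+1}$ gives
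\[
\Delta\le\bigl(2^{2-1/p}\eta^{-1/p}+2\theta^{-1/p}\bigr)\,d(f,g)=(1+o(1))\,2^{2-1/p}k^{1/p}\,d(f,g)\,.
\]
So the LOB of Theorem~\ref{thm:upper} is optimal up to a factor $2^{1-1/p}+o(1)$ as $k\to\infty$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:v3}}
\label{subsec:proofv3}

Given $f\in\calF$, put $a_i=f(t_{i-1})-f(t_i)\ge0$ and $g=f(\pmax)+\sum_{i=1}^n a_ir_i\in\cone(\calG)$. The curves $f$ and $g$ are non-increasing and agree at every tick, so $|f-g|\le a_i$ on $[t_{i-1},t_i]$. Hence $d(f,g)^p\le(C/n)\sum_i a_i^p\le(C/n)\Delta^p$. \hfill$\square$

\begin{thebibliography}{9}

\bibitem{DPSW}
R.~DeVore, G.~Petrova, J.~W. Siegel, and P.~Wojtaszczyk.
Constrained Kolmogorov widths.
arXiv:2606.28587, 2026.

\bibitem{Kon84}
V.~N. Konovalov.
Estimates of Kolmogorov-type widths for classes of differentiable periodic functions.
\emph{Mathematical Notes} 35(3):193--199, 1984.

\bibitem{Kon04}
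V.~N. Konovalov.
Shape preserving widths of Kolmogorov type of the classes of positive, monotone, and convex integrable functions.
\emph{East Journal on Approximations} 10, 2004.

\bibitem{KL}
V.~N. Konovalov and D.~Leviatan.
Shape preserving widths of Sobolev-type classes of $s$-monotone functions on a finite interval.
\emph{Israel Journal of Mathematics} 133, 2003.

\bibitem{Mal}
Yu.~V. Malykhin.
Kolmogorov widths of the class $W_1^1$.
\emph{Mathematical Notes} 117(6):1034--1039, 2025. arXiv:2502.06716.

\bibitem{MMR}
J.~Milionis, C.~C. Moallemi, and T.~Roughgarden.
Complexity-approximation trade-offs in exchange mechanisms: AMMs vs.\ LOBs.
In \emph{Financial Cryptography and Data Security}, 2023. arXiv:2302.11652.

\bibitem{Pinkus}
A.~Pinkus.
\emph{$n$-Widths in Approximation Theory}.
Springer, 1985.

\bibitem{Taussky}
O.~Taussky.
A recurring theorem on determinants.
\emph{American Mathematical Monthly} 56:672--676, 1949.

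\end{thebibliography}

\end{document}
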